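\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[The sharp range of $p$ in the Liouville theorem]{The sharp range of $p$ in the Liouville theorem for finite Morse index solutions of the $p$-Laplace Lane--Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $N>p>1$ and $q>p-1$ for which $-\Delta_pu=|u|^{q-1}u$ has a nontrivial $C^1$ solution in $\R^N$ that is stable outside a compact set. Such a solution exists if and only if $p\le\frac32$, or $q$ is the Sobolev exponent, or $q$ is at least the Joseph--Lundgren exponent $q_c(N,p)$. Nonexistence was known for $p\ge2$, where the supercritical case is a recent theorem of Le. We prove it for $\frac32<p<2$, with the same threshold $q_c(N,p)$, together with a universal interior bound for stable solutions. For $1<p\le\frac32$ the Liouville theorem is false for every $N$ and $q$, because the periodic one-dimensional solution is stable. It is restored for all $1<p<2$, with the sharp exponents, when stability is replaced by minimality under inward perturbations of a fixed relative size.
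\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Let $N>p>1$ and $q>p-1$. This paper is concerned with the equation
\begin{equation}\label{eq_main}
-\Delta_pu=f(u):=|u|^{q-1}u\quad\text{in }\R^N,\qquad \Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u).
\end{equation}
By a \emph{solution} we always mean a weak solution of class $C^1$. It may change sign, and nothing is assumed about its growth or its symmetry. We set
\[
p^*=\frac{Np}{N-p},\qquad \alpha=\frac p{q-p+1},\qquad \gamma=\frac{N-p}{p-1},
\]
and we write the Joseph--Lundgren exponent \cite{JL,CS} as
\begin{equation}\label{eq_qc}
q_c(N,p)=\begin{cases}+\infty,&(p-1)N\le p(p+3),\\[1mm]
p-1+\dfrac{p^2}{N-p-2-2\sqrt{(N-1)/(p-1)}},&(p-1)N>p(p+3).\end{cases}
\end{equation}
In particular $q_c(N,p)>p^*-1=p-1+\frac{p^2}{N-p}$.

For $p\ge2$ the following two Liouville theorems are known.
\begin{enumerate}[label=(\Alph*)]
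\item If $p-1<q<q_c(N,p)$, every stable solution vanishes identically.
\item If $p-1<q<q_c(N,p)$ and $q\ne p^*-1$, every solution that is stable outside a compact set vanishes identically.
\end{enumerate}
Farina \cite{Farina} proved both for $p=2$. For $p>2$, Damascelli, Farina, Sciunzi and Valdinoci \cite{DFSV} proved (A), and they proved (B) for $q<p^*-1$ and for radial solutions. The nonradial supercritical case is the main theorem of Le \cite[Thm.~1]{Le}, which completes (B), see \cite[Cor.~3]{Le}.

These results, like the later ones in \cite{HL}, require $p\ge2$. The range $1<p<2$ is left open in \cite[Rem.~7]{Le}, where it is suggested that the threshold would change. For $p<2$ and general nonlinearities, the optimal regularity of stable solutions is known in the radial case \cite{CCS}. Without symmetry, Cabr\'e, Miraglio and Sanch\'on \cite{CMS} obtain interior H\"older estimates when the nonlinearity is nonnegative and $N<5p$. For power nonlinearities, Cabr\'e and Sanch\'on \cite{CS} reach the sharp exponent for every $p>1$ in the Dirichlet problem, where the boundary condition makes cutoff functions unnecessary.

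We decide here for which $p>1$ the statements (A) and (B) are true.

\smallskip
We first fix the meaning of stability. Given a solution $u$, let
\[
Z=\{\nabla u=0\},\qquad V=|\nabla u|^{p-2}\nabla u,\qquad
\M=|\nabla u|^{p-2}\mathrm{Id}+(p-2)|\nabla u|^{p-4}\nabla u\otimes\nabla u,
\]
and
\[
Q_u(\varphi)=\int\M\nabla\varphi\cdot\nabla\varphi\,dx-q\int_{\{u\ne0\}}|u|^{q-1}\varphi^2\,dx .
\]
For $p\ge2$, the matrix $\M$ is extended to $Z$ by continuity and every $\varphi\in C^1_c$ is \emph{admissible}. For $p<2$ we regard $|\nabla u|^{p-2}$ as $+\infty$ on $Z$, and $\varphi\in C_c^1$ is \emph{admissible} if its weighted energy is finite. This means that $\nabla\varphi=0$ a.e.\ on $Z$ and $\int_{Z^c}|\nabla u|^{p-2}|\nabla\varphi|^2<\infty$. In that case all integrals containing $\M$ or $|\nabla u|^{p-2}$ are taken over $Z^c$.

\begin{definition}\label{def_stable}
A solution is \emph{stable} in an open set $\Omega$ if $Q_u(\varphi)\ge0$ for every admissible $\varphi\in C^1_c(\Omega)$. Its \emph{Morse index} is the supremum of the dimensions of the spaces of admissible functions on which $Q_u$ is negative definite.
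\end{definition}

A solution of finite Morse index is stable outside a compact set, since otherwise there would be infinitely many negative directions with disjoint supports. For $p<2$ the standard definition \cite{DS,CMS} allows all $W^{1,2}_0$ test functions of finite weighted energy. Our nonexistence results therefore apply to that notion as well, and the counterexample below is stable in that sense too.

\begin{theorem}\label{thm_class}
Let $N>p>1$ and $q>p-1$.
\begin{enumerate}[label=\rm(\roman*)]
\item Equation \eqref{eq_main} has a nontrivial solution that is stable outside a compact set if and only if
\[
p\le\tfrac32,\qquad\text{or}\qquad q=p^*-1,\qquad\text{or}\qquad q\ge q_c(N,p).
\]
\item It has a nontrivial solution that is stable in $\R^N$ if and only if $p\le\frac32$ or $q\ge q_c(N,p)$.
\end{enumerate}
\end{theorem}

For $p\ge2$, the nonexistence part of Theorem \ref{thm_class} is quoted from (A) and (B). The next three theorems contain the new part.

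\begin{theorem}\label{thm_main}
Let $\frac32<p<2$, $N\ge2$ and $p-1<q<q_c(N,p)$. If a solution $u$ of \eqref{eq_main} is stable outside a compact set, then
\[
\int_{\R^N}|\nabla u|^p\,dx=\int_{\R^N}|u|^{q+1}\,dx<\infty,
\]
and $u\equiv0$ unless $q=p^*-1$. In particular this holds for every solution of finite Morse index.
\end{theorem}

\begin{theorem}\label{thm_univ}
Let $N,p,q$ be as in Theorem \ref{thm_main}. If $u$ is a stable solution of $-\Delta_pu=f(u)$ in a ball $B_R(x_0)$, then $|u(x_0)|\le C(N,p,q)R^{-\alpha}$.
\end{theorem}

\begin{theorem}\label{thm_counter}
Let $1<p\le\frac32$, $N\ge2$ and $q>p-1$. Then \eqref{eq_main} has a nonconstant periodic solution $u(x)=v(x_1)$ such that $Q_u(\varphi)\ge0$ for every compactly supported $\varphi\in W^{1,2}(\R^N)$ with $\int|\nabla u|^{p-2}|\nabla\varphi|^2<\infty$.
\end{theorem}

The difficulty for $p<2$ is the following. Farina's test function $|u|^{b-1}u\,\eta$ produces the cutoff error
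\begin{equation}\label{eq_error}
\int|u|^{2b}|\nabla u|^{p-2}|\nabla\eta|^2\,dx .
\end{equation}
For $p\ge2$ this is absorbed by Young's inequality. For $p<2$ it contains a negative power of the gradient, and Theorem \ref{thm_counter} shows that the obstacle is real.

The local integrability of $|\nabla u|^{p-2}$ for $p>\frac32$ and a positive source comes from the Hessian estimates of Damascelli and Sciunzi \cite{DS}. The same threshold appears for this reason in the strong comparison principle of \cite{Le2}. Those estimates depend on the supremum of $u$, which is the quantity we want to bound. We apply them around each point at a scale where $u$ is already under control, and then sum over the scales. This bounds \eqref{eq_error} by a small multiple of the main term plus a constant (Lemma \ref{lem_weight}), and leads to Theorem \ref{thm_univ}. The argument needs $b\ge q$, so it does not by itself give finite energy. When $N-p-p\alpha$ is small we close this gap with the test function $x\cdot\nabla u$ of \cite{CFRS,CMS}. Otherwise the exponent $b=\max\{1,q\}$ already improves the decay, and a variant of Le's comparison bootstrap finishes the proof.

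The example in Theorem \ref{thm_counter} exploits the infinitesimal nature of stability. A condition on perturbations of finite size removes it. Let $J$ be the energy functional with Lagrangian $\frac1p|\nabla u|^p-\frac1{q+1}|u|^{q+1}$.

\begin{definition}
Let $0<\delta<1$. A solution $u$ is an \emph{inner $\delta$-minimizer} in $\Omega$ if $J(\rho u)\ge J(u)$ whenever $1-\rho\in C^1_c(\Omega)$ and $1-\delta\le\rho\le1$. Both energies are computed on the support of $1-\rho$.
\end{definition}

This is a weak form of the one-sided minimality of minimal solutions, compare \cite{CS}.

\begin{theorem}\label{thm_min}
Let $1<p<2$, $N\ge2$, $q>p-1$ and $0<\delta<1$. Equation \eqref{eq_main} has a nontrivial solution that is an inner $\delta$-minimizer outside a compact set if and only if $q=p^*-1$ or $q\ge q_c(N,p)$.
\end{theorem}

The examples for these exponents are the usual radial ones. For $p=2$ see \cite{JL,Farina}, and for the ordering of radial solutions when $p\ne2$ see \cite{Miy}. Stability outside a ball is shown in \cite{DFSV} for $p>2$ and $q=p^*-1$, and in \cite[Cor.~7]{Le} for $p\ge2$ and $q>q_c(N,p)$. We include a short proof that covers every $p>1$, gives stability in the whole space, and reaches the endpoint $q=q_c(N,p)$, which \cite{Le} does not treat.

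\begin{proposition}\label{prop_radial}
Let $N>p>1$. If $q\ge q_c(N,p)$, then \eqref{eq_main} has a positive bounded radial solution which is stable and an inner $\delta$-minimizer in $\R^N$ for every $\delta\in(0,1)$. If $q=p^*-1$, the Aubin--Talenti solution has both properties outside a ball.
\end{proposition}

The solution in Theorem \ref{thm_counter} changes sign. We do not know whether (A) and (B) hold for \emph{nonnegative} solutions when $p\le\frac32$.

\smallskip
Section \ref{sec_prelim} contains local estimates that do not use stability. Section \ref{sec_stab} derives two inequalities from stability. Theorem \ref{thm_univ} is proved in Section \ref{sec_decay} and Theorem \ref{thm_main} in Section \ref{sec_energy}. Section \ref{sec_small} proves Theorem \ref{thm_counter} and the nonexistence part of Theorem \ref{thm_min}. Section \ref{sec_radial} proves Proposition \ref{prop_radial} and completes Theorems \ref{thm_class} and \ref{thm_min}.

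Constants $C$ may depend on $N,p,q$ and on the parameters indicated. We write
\[
u_{x,r}(y)=r^\alpha u(x+ry),\qquad T_\eps(t)=\operatorname{sgn}(t)\,(|t|-\eps)^+ .
\]
The map $u\mapsto u_{x,r}$ preserves solutions, stability and inner $\delta$-minimality. The identity $\alpha q=p+(p-1)\alpha$ is used throughout. We fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$.

\section{Preliminaries}\label{sec_prelim}

Let
\[
b_0=\frac{q+\sqrt{q(q-p+1)}}{p-1}>\frac q{p-1}.
\]
This is the larger root of $(p-1)b^2=q(2b-1)$, and $(p-1)b^2<q(2b-1)$ for $1\le b<b_0$. The next lemma is a reformulation of the computation of $q_c$ in \cite{DFSV,Le}.

\begin{lemma}\label{lem_qc}
For $N>p>1$ and $q>p-1$, we have $q<q_c(N,p)$ if and only if $\alpha(q+2b_0-1)>N$.
\end{lemma}

\begin{proof}
Put $y=\sqrt{p\alpha q}$, so that $y^2=p^2+p(p-1)\alpha$ and $(p-1)\alpha b_0=\alpha q+y$. Then
\[
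(p-1)\big[\alpha(q+2b_0-1)-1\big]=(y+1)^2 ,
\]
and the condition becomes $y>\sqrt{(p-1)(N-1)}-1$. Since $y>p$, it always holds if $(p-1)(N-1)\le(p+1)^2$, which is the first case of \eqref{eq_qc}. In the second case, squaring turns it into $p\alpha>N-p-2-2\sqrt{(N-1)/(p-1)}$.
\end{proof}

From here to the end of Section \ref{sec_small} we assume $1<p<2$. We use the interior gradient estimate of \cite{DiB,Tolksdorf}: if $v\in C^1(B_2)$ and $-\Delta_pv=g$ in $B_2$, then
\begin{equation}\label{eq_grad}
\sup_{B_1}|\nabla v|\le C\big(\|v\|_{L^\infty(B_2)}+\|g\|_{L^\infty(B_2)}^{1/(p-1)}\big).
\end{equation}
By scaling, a solution of \eqref{eq_main} satisfies, for every $\lambda\ge\alpha$,
\begin{equation}\label{eq_graddecay}
u=O(|x|^{-\lambda})\quad\Longrightarrow\quad\nabla u=O(|x|^{-\lambda-1})\qquad\text{as }|x|\to\infty .
\end{equation}

\begin{lemma}\label{lem_sup}
Let $\alpha s>N$, and let $u\in C^1(\overline{B_1})$ be a solution with $\int_{B_1}|u|^s\le A$. Then $|u|\le C(s,A)$ in $B_{1/2}$.
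\end{lemma}

\begin{proof}
We select a point as in \cite{PQS}. Let $x_0$ maximize $(1-|x|)^\alpha|u(x)|$, and put $d=1-|x_0|$ and $M=|u(x_0)|$. It suffices to bound $d^\alpha M$, so we may assume $r:=M^{-1/\alpha}<d/2$. Then $v=u_{x_0,r}$ satisfies $|v(0)|=1$ and $|v|\le2^\alpha$ in $B_1$. By \eqref{eq_grad}, $\int_{B_1}|v|^s\ge c>0$. Hence $A\ge cM^{s-N/\alpha}$, which bounds $M$.
\end{proof}

Estimate \eqref{eq_hess} below is a version of \cite{DS}, and the assertion on $Z$ is due to Lou \cite{Lou}. We give the proof because we need uniform constants, and because $f$ is not Lipschitz when $q<1$.

\begin{lemma}\label{lem_hess}
Let $u$ be a solution in $B_2$ with $|u|\le M$. Then $f(u)\in W^{1,1}(B_1)$, $u\in W^{2,2}(B_1)$, and $u=0$ a.e.\ in $Z\cap B_1$. If $p>\frac32$, then also
\begin{equation}\label{eq_neg}
\int_{B_1}|u|^{2q}|\nabla u|^{p-2}\,dx\le C(M).
\end{equation}
\end{lemma}

\begin{proof}
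By \eqref{eq_grad}, $|\nabla u|\le C$ in $B_{3/2}$. Fix $\psi\in C_c^\infty(B_{3/2})$ with $0\le\psi\le1$ and $\psi=1$ on $B_1$.

\emph{Step 1: the source.} We claim that
\begin{equation}\label{eq_source}
\int_{\{u\ne0\}}|u|^{q-1}|\nabla u|\,\psi^2\le C .
\end{equation}
This is clear if $q\ge1$. If $q<1$, then $p(q-1)>-1$, because $q>p-1>\frac{p-1}p$. The functions $g_\eps(t)=\int_0^t(\eps+|\tau|)^{p(q-1)}d\tau$ are therefore uniformly bounded on $[-M,M]$. Testing the equation with $g_\eps(u)\psi^2$ gives $\int(\eps+|u|)^{p(q-1)}|\nabla u|^p\psi^2\le C$. Letting $\eps\to0$ and using H\"older's inequality, we get \eqref{eq_source}. It follows that $f(u)$ is locally in $W^{1,1}$, with gradient $f'(u)\nabla u$ on $\{u\ne0\}$ and $0$ elsewhere.

\emph{Step 2: the Hessian.} Outside $Z$ the equation is locally uniformly elliptic with a H\"older continuous source, so $u$ is $C^2$ there. Writing $u_i=\partial_iu$, we have $\partial_iV=\M\nabla u_i$ and
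\[
-\operatorname{div}(\M\nabla u_i)=\partial_i\big(f(u)\big)\quad\text{weakly in }B_2\setminus Z .
\]
Let $0<\beta<1$ and $G(t)=\operatorname{sgn}(t)(|t|^{1-\beta}-\eps)^+$. The function $G(u_i)\psi^2$ is Lipschitz with compact support in $B_2\setminus Z$. We test with it, and use \eqref{eq_source} and the Cauchy--Schwarz inequality for $\M$. Since $G^2\le C|t|^{2-\beta}G'$ and $(p-1)|\nabla u|^{p-2}\mathrm{Id}\le\M\le|\nabla u|^{p-2}\mathrm{Id}$, this gives
\[
\int G'(u_i)\,|\nabla u|^{p-2}|\nabla u_i|^2\psi^2\le C\int|\nabla u|^{p-\beta}|\nabla\psi|^2+C\le C .
\]
Now let $\eps\to0$. As $|u_i|\le|\nabla u|$, and $\nabla u_i=0$ a.e.\ on $\{u_i=0\}\setminus Z$, we obtain
\begin{equation}\label{eq_hess}
\int_{B_1\setminus Z}|\nabla u|^{p-2-\beta}|D^2u|^2\le C(M,\beta).
\end{equation}

\emph{Step 3: consequences.} The choice $\beta=2-p$ shows that $\nabla V$ and $D^2u$ lie in $L^2(B_1\setminus Z)$. The truncations $T_\eps(V_i)$ and $T_\eps(u_i)$ vanish near $Z$, so they are bounded in $W^{1,2}(B_1)$. Hence $V,\nabla u\in W^{1,2}(B_1)$. Consequently $f(u)=-\operatorname{div}V=0$ a.e.\ on $\{V=0\}=Z$.

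Outside $Z$ we have $|u|^q=|\operatorname{div}V|\le C|\nabla u|^{p-2}|D^2u|$, so that
\[
|u|^{2q}|\nabla u|^{p-2}\le C|\nabla u|^{p-2-2(2-p)}|D^2u|^2 .
\]
If $p>\frac32$, then $\beta=2(2-p)<1$ is allowed in \eqref{eq_hess}, and \eqref{eq_neg} follows.
\end{proof}

By translation and scaling, Lemma \ref{lem_hess} applies on compact subsets of any domain. Estimate \eqref{eq_neg} is the only source of the restriction $p>\frac32$.

Put $\phi=x\cdot\nabla u$. By Lemma \ref{lem_hess}, $\phi\in W^{1,2}_{\rm loc}$ and $V\cdot\nabla\phi=|\nabla u|^p+\frac1px\cdot\nabla|\nabla u|^p$. Testing the equation with $\phi\psi$ gives the Pohozaev identity
\begin{equation}\label{eq_poho}
p\int f(u)\,\phi\,\psi=-\int|\nabla u|^p\big((N-p)\psi+x\cdot\nabla\psi\big)+p\int\phi\,V\cdot\nabla\psi
\end{equation}
for every Lipschitz function $\psi$ with compact support.

\section{Integral estimates from stability}\label{sec_stab}

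For $b\ge1$, let $\mathcal H_b$ be the set of odd functions $h\in C^1(\R)$ such that $0<h(t)\le th'(t)\le bh(t)$ for $t>0$. Given a solution $u$ in $\Omega$, $h\in\mathcal H_b$ and $\eta\in C^1_c(\Omega)$ with $0\le\eta\le1$, put
\[
I=\int|u|^{q-1}h(u)^2\eta^2,\qquad D=\int h'(u)^2|\nabla u|^p\eta^2 .
\]
Both are finite. Let $g(t)=\int_0^th'(\tau)^2d\tau$. With $\mu=th'/h\in[1,b]$ we have
\[
\Big(\frac{h^2}t\Big)'=\frac{2\mu-1}{\mu^2}\,h'^2\ge\frac{2b-1}{b^2}\,h'^2 ,
\]
so $|g(t)|\le\frac{b^2}{2b-1}h(t)^2/|t|$. Testing the equation with $g(u)\eta^2$ therefore gives
\begin{equation}\label{eq_D}
D\le\frac{b^2}{2b-1}\,I+C(b)\int\frac{h(u)^2}{|u|}\,|\nabla u|^{p-1}\eta|\nabla\eta| .
\end{equation}

The next lemma is Farina's argument \cite{Farina}, with the weight left in the error term.

\begin{lemma}\label{lem_stab}
Let $u$ be stable in $\Omega$, let $1\le b<b_0$ and $h\in\mathcal H_b$. Then, for $\eta$ as above,
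\[
\int|u|^{q-1}h(u)^2\eta^2\le C(b)\int h(u)^2|\nabla u|^{p-2}|\nabla\eta|^2 .
\]
\end{lemma}

\begin{proof}
Call the integral on the right $E$, and assume $E<\infty$. By Lemma \ref{lem_hess}, the gradient of $\varphi=h(u)\eta$ vanishes a.e.\ on $Z$. Hence $\varphi$ is admissible. Since $\M\nabla u\cdot\nabla u=(p-1)|\nabla u|^p$ and $\M\le|\nabla u|^{p-2}\mathrm{Id}$, stability gives
\[
qI\le(1+\kappa)(p-1)D+C_\kappa E\qquad\text{for every }\kappa\in(0,1).
\]
As $h(t)/t\le h'(t)$, the last integral in \eqref{eq_D} is at most $\sqrt{DE}$. Thus $(1-\kappa)D\le\frac{b^2}{2b-1}I+C_\kappa E$. Because $(p-1)b^2<q(2b-1)$, the two inequalities give $I\le CE$ for small $\kappa$.
\end{proof}

The factor $p-1$ arises because the main part of $\nabla\varphi$ is parallel to $\nabla u$. This is why the threshold does not change for $p<2$.

The second inequality is a form of the basic estimate of \cite{CFRS,CMS}. Its test function vanishes on $Z$.

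\begin{lemma}\label{lem_radder}
Let $u$ be stable in $\Omega$ and $\phi=x\cdot\nabla u$. For every Lipschitz function $\eta$ with compact support in $\Omega$,
\begin{equation}\label{eq_radder}
\int\Big[|\nabla u|^p\big((N-p)\eta^2+x\cdot\nabla\eta^2\big)-p\,\phi\,V\cdot\nabla\eta^2-\phi^2|\nabla u|^{p-2}|\nabla\eta|^2\Big]\le0 .
\end{equation}
\end{lemma}

\begin{proof}
In $\Omega\setminus Z$ we have $\M\nabla\phi=(p-1)V+\sum_ix_i\partial_iV$, and hence
\[
-\operatorname{div}(\M\nabla\phi)=pf(u)+f'(u)\phi
\]
weakly. Here $f'(u)\phi$ is locally integrable in $\Omega$, by Lemma \ref{lem_hess}. Let $T=T_\eps(\phi)$. The function $T\eta$ is Lipschitz with compact support in $\Omega\setminus Z$, so $Q_u(T\eta)\ge0$ by mollification and Fatou's lemma. Moreover
\[
\M\nabla(T\eta)\cdot\nabla(T\eta)=\M\nabla\phi\cdot\nabla(T\eta^2)+T^2\M\nabla\eta\cdot\nabla\eta .
\]
Testing the equation for $\phi$ with $T\eta^2$, we get
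\[
0\le\int f'(u)\,T(\phi-T)\eta^2+p\int f(u)\,T\eta^2+\int\phi^2|\nabla u|^{p-2}|\nabla\eta|^2 .
\]
The first term tends to $0$ with $\eps$, since $|T(\phi-T)|\le\eps|\phi|$. We conclude by \eqref{eq_poho} with $\psi=\eta^2$.
\end{proof}

\section{Decay at the self-similar rate}\label{sec_decay}

For an exponent $s$ with $\alpha s>N$, put
\[
m(x,r)=r^{\alpha s-N}\int_{B_r(x)}|u|^s=\int_{B_1}|u_{x,r}|^s .
\]
The following lemma is the main new estimate. It does not assume stability.

\begin{lemma}\label{lem_weight}
Let $\frac32<p<2$, $b\ge q$ and $s=q+2b-1$, and assume $\alpha s>N$. For every $\theta>0$ there is $C=C(b,\theta)$ such that every solution $u\in C^1(\overline{B_4})$ satisfies
\[
\int_{B_2}|u|^{2b}|\nabla u|^{p-2}\le\theta\int_{B_4}|u|^s+C .
\]
\end{lemma}

\begin{proof}
Write $W[u]=|u|^{2b}|\nabla u|^{p-2}$. Since $2b\alpha+(\alpha+1)(p-2)=\alpha s-2$,
\begin{equation}\label{eq_Wscale}
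W[u_{x,r}](y)=r^{\alpha s-2}\,W[u](x+ry).
\end{equation}
Suppose $x\in B_2$, $r\le1$ and $m(x,r)\le1$. Lemma \ref{lem_sup} gives $|u_{x,r}|\le C$ in $B_{1/2}$. As $b\ge q$, estimate \eqref{eq_neg} gives $\int_{B_{1/4}}W[u_{x,r}]\le C$, that is,
\begin{equation}\label{eq_goodball}
\int_{B_{r/4}(x)}W[u]\le C\,r^{N+2-\alpha s}.
\end{equation}

Fix $r_0\in(0,1]$ and let $r_j=2^{-j}r_0$. For $x\in B_2$, let $j(x)$ be the least $j\ge0$ with $m(x,r_j)\le1$. It exists because $u$ is bounded. In each set $E_j=\{x\in B_2:j(x)=j\}$ choose a maximal family of points with mutual distances at least $r_j/4$, and let $n_j$ be its cardinality. The balls of radius $r_j/4$ around these points cover $E_j$. By \eqref{eq_goodball},
\[
\int_{B_2}W[u]\le C\sum_{j\ge0}n_j\,r_j^{N+2-\alpha s}.
\]
Clearly $n_0\le Cr_0^{-N}$. For $j\ge1$, each chosen point $x$ satisfies $m(x,2r_j)>1$. The corresponding balls $B_{2r_j}(x)$ lie in $B_4$, and for fixed $j$ their overlap is bounded in terms of $N$. Hence $n_jr_j^{N-\alpha s}\le C\int_{B_4}|u|^s$. Summing over $j$,
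\[
\int_{B_2}W[u]\le Cr_0^{2-\alpha s}+C\sum_{j\ge1}r_j^2\int_{B_4}|u|^s\le Cr_0^{2-\alpha s}+Cr_0^2\int_{B_4}|u|^s ,
\]
with $C$ independent of $r_0$. It remains to take $r_0$ small.
\end{proof}

The small term is removed by Simon's absorption argument \cite{Simon}.

\begin{lemma}\label{lem_absorb}
Let $\alpha s>N$ and let $u$ be a solution in $B_R(x_0)$. Suppose that for every $\theta>0$ there is $C_\theta$ such that
\begin{equation}\label{eq_absorb}
m(x,r)\le\theta\,m(x,4r)+C_\theta\qquad\text{whenever }\overline{B_{4r}(x)}\subset B_R(x_0).
\end{equation}
Then $|u(x_0)|\le CR^{-\alpha}$, where $C$ depends only on $N,p,q,s$ and the constants $C_\theta$.
\end{lemma}

\begin{proof}
Let $S=\sup\{m(x,r):B_{8r}(x)\subset B_{R/2}(x_0)\}$. This is finite, because $u$ is bounded in $B_{R/2}(x_0)$. For such a pair $(x,r)$, cover $B_{4r}(x)$ by $C(N)$ balls $B_{r/2}(z)$ with $z\in B_{4r}(x)$. Each pair $(z,r/2)$ competes in the supremum, so $m(x,4r)\le C_1S$ with $C_1=C_1(N,\alpha s)$. Taking $\theta=1/(2C_1)$ gives $S\le2C_\theta$. Now apply Lemma \ref{lem_sup} to $u_{x_0,R/16}$.
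\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_univ}]
Since $p<2$, we have $b_0>\frac q{p-1}>\max\{1,q\}$. By Lemma \ref{lem_qc} we can fix $b$ such that
\begin{equation}\label{eq_b}
\max\{1,q\}<b<b_0\qquad\text{and}\qquad\alpha s>N,\quad s=q+2b-1 .
\end{equation}
Let $\overline{B_{4r}(x)}\subset B_R(x_0)$ and $v=u_{x,r}$. Lemma \ref{lem_stab} with $h(t)=|t|^{b-1}t$ and $\eta=\zeta$, followed by Lemma \ref{lem_weight}, gives for every $\theta>0$
\[
\int_{B_1}|v|^s\le C\int_{B_2}|v|^{2b}|\nabla v|^{p-2}\le\theta\int_{B_4}|v|^s+C_\theta .
\]
After renaming $\theta$ this is \eqref{eq_absorb}, and Lemma \ref{lem_absorb} applies.
\end{proof}

\section{Finite energy and the proof of Theorem \ref{thm_main}}\label{sec_energy}

The first two lemmas hold for all $1<p<2$ and do not use stability. The idea of improving the decay by repeated comparison is from \cite[Sec.~5]{Le}. Here we start from a gain of a power, so single powers suffice as barriers.

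\begin{lemma}\label{lem_boot}
Let $q>p^*-1$, and let $u$ be a solution of \eqref{eq_main} with $u=O(|x|^{-\alpha})$ at infinity. If $u\in L^\sigma(\R^N)$ for some $\sigma>0$ with $\alpha\sigma<N$, then $\nabla u\in L^p(\R^N)$.
\end{lemma}

\begin{proof}
By \eqref{eq_graddecay}, for large $R$ the functions $u_{0,R}$ and their gradients are uniformly bounded on $A=B_2\setminus B_{1/2}$. Hence, for $|y|=1$,
\[
|u_{0,R}(y)|^{\sigma+N}\le C\int_A|u_{0,R}|^\sigma\le CR^{\alpha\sigma-N}.
\]
Thus $u=O(|x|^{-\lambda})$ for some $\lambda>\alpha$.

The hypothesis $q>p^*-1$ means $\alpha<\frac{N-p}p$. Fix $\lambda_*\in(\frac{N-p}p,\gamma)$. Suppose $u=O(|x|^{-\lambda})$ with $\alpha<\lambda<\lambda_*$, and set
\[
\lambda'=\min\Big\{\lambda_*,\ \alpha+\frac q{p-1}(\lambda-\alpha)\Big\},\qquad w=B|x|^{-\lambda'}.
\]
Then $(p-1)\lambda'+p\le q\lambda$ and
\[
-\Delta_pw=(B\lambda')^{p-1}(p-1)(\gamma-\lambda')\,|x|^{-(p-1)\lambda'-p}.
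\]
For $B$ large we therefore have $-\Delta_pw\ge|u|^q$ in $\{|x|>1\}$ and $w\ge|u|$ on $\partial B_1$. The functions $(\pm u-w-\eps)^+$ on $\{|x|>1\}$ have compact support in that set. Testing with them and using the strict monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$, we get $|u|\le w$.

Since $\frac q{p-1}>1$, finitely many steps give $u=O(|x|^{-\lambda_*})$. Then $\nabla u\in L^p$, by \eqref{eq_graddecay} and $p(\lambda_*+1)>N$.
\end{proof}

\begin{lemma}\label{lem_finite}
Let $u$ be a solution of \eqref{eq_main} with $u\to0$ at infinity and $\nabla u\in L^p(\R^N)$. Then $\int|u|^{q+1}=\int|\nabla u|^p$, and $u\equiv0$ if $q\ne p^*-1$.
\end{lemma}

\begin{proof}
Testing with $T_\eps(u)$, which has compact support, and letting $\eps\to0$ gives the identity. Next take $\psi=\zeta(\cdot/R)$ in \eqref{eq_poho}. The left side equals $-\frac p{q+1}\int|u|^{q+1}(N\psi+x\cdot\nabla\psi)$. Letting $R\to\infty$ gives $\frac{Np}{q+1}\int|u|^{q+1}=(N-p)\int|\nabla u|^p$. For $q+1\ne p^*$ the two identities force $u\equiv0$.
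\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $u$ be stable outside a compact subset of $B_{R_0}$. Theorem \ref{thm_univ} gives $u=O(|x|^{-\alpha})$. By \eqref{eq_graddecay}, for large $r$,
\begin{equation}\label{eq_a}
\int_{B_{2r}\setminus B_r}|\nabla u|^p\le Cr^a,\qquad a:=N-p-p\alpha=N-\alpha(q+1).
\end{equation}
By Lemma \ref{lem_finite} it is enough to show that $\nabla u\in L^p(\R^N)$. For $L>2R_0$, let
\[
\eta_L(x)=\big(1-\zeta(x/R_0)\big)\,\zeta(x/L).
\]

\emph{Case 1: $a<4p$.} Choose $k$ with $\max\{a,0\}<k<\min\{N-p,4p\}$. For $2R_0<R<L$, apply Lemma \ref{lem_radder} with
\[
\eta=\eta_L\min\{1,(R/|x|)^{k/2}\}.
\]
On $B_R\setminus B_{2R_0}$ the integrand of \eqref{eq_radder} is $(N-p)|\nabla u|^p$. On $B_L\setminus B_R$ it equals
\[
\eta^2\Big[(N-p-k)|\nabla u|^p+k\Big(p-\frac k4\Big)|\nabla u|^{p-2}\frac{\phi^2}{|x|^2}\Big]\ge0 .
\]
The contribution of $B_{2R_0}$ is finite and independent of $R$ and $L$. That of $B_{2L}\setminus B_L$ is at most $CR^kL^{a-k}$ in absolute value, by \eqref{eq_a}. Letting $L\to\infty$ and then $R\to\infty$ gives $\nabla u\in L^p$.

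\emph{Case 2: $a\ge4p$.} Here $q>p^*-1$, since $a>0$. Put $b_1=\max\{1,q\}$ and $\sigma=q+2b_1-1$. If $q\le1$, then $\alpha\sigma=N-a<N$. If $q>1$, then $\alpha(q-1)=p-(2-p)\alpha<p$, so
\[
\alpha\sigma=N-a+2\alpha(q-1)<N-a+2p<N .
\]
By Lemma \ref{lem_boot} it suffices to prove that $u\in L^\sigma$.

Take $b$ and $s$ as in \eqref{eq_b}, and let
\begin{equation}\label{eq_heps}
h_\eps(t)=|t|^{b-1}t\,(\eps+|t|)^{b_1-b}.
\end{equation}
Then $th_\eps'/h_\eps\in[b_1,b]$, so $h_\eps\in\mathcal H_b$. Also $|h_\eps(t)|\le\min\{|t|^{b_1},\eps^{b_1-b}|t|^b\}$. Lemma \ref{lem_stab} with $\eta=\eta_L$ gives
\[
\int_{B_L\setminus B_{2R_0}}|u|^{q-1}h_\eps(u)^2\le C\int_{B_{2R_0}}|u|^{2b_1}|\nabla u|^{p-2}+C_\eps L^{-2}\int_{B_{2L}\setminus B_L}|u|^{2b}|\nabla u|^{p-2},
\]
where $C$ does not depend on $\eps$ or $L$. The first integral on the right is finite by \eqref{eq_neg}, because $b_1\ge q$. The functions $u_{0,L}$ are uniformly bounded on $B_4\setminus B_{1/2}$ for large $L$. By \eqref{eq_Wscale} and \eqref{eq_neg}, the last term is therefore at most $C_\eps L^{N-\alpha s}$, which tends to $0$. Letting $L\to\infty$ and then $\eps\to0$, we obtain $u\in L^\sigma$ by monotone convergence.
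\end{proof}

\section{\texorpdfstring{The range $1<p\le\frac32$}{The range 1 < p <= 3/2}}\label{sec_small}

\subsection{A stable periodic solution}

\begin{proof}[Proof of Theorem \ref{thm_counter}]
\emph{Step 1: the solution.} Let $p'=\frac p{p-1}$. The continuous vector field of the system
\[
v'=|w|^{p'-2}w,\qquad w'=-f(v)
\]
is tangent to the closed $C^1$ curve $\frac{|w|^{p'}}{p'}+\frac{|v|^{q+1}}{q+1}=\frac1{q+1}$ and does not vanish on it. Hence there is a periodic solution $(v,w)$ that runs along this curve. As $w=|v'|^{p-2}v'$, the function $u(x)=v(x_1)$ solves \eqref{eq_main}.

At each zero $t_j$ of $w$ we have $|v|=|w'|=1$. So the zeros are isolated, and near $t_j$
\[
|v'(t)|\asymp|t-t_j|^{\frac1{p-1}},\qquad\omega(t):=|v'(t)|^{p-2}\asymp|t-t_j|^{1-\frac1{p-1}}.
\]
Since $p\le\frac32$, the weight $\omega$ is not integrable near $t_j$.

\emph{Step 2: test functions vanish on the critical hyperplanes.} Let $\varphi$ be as in the statement, and write $x=(t,x')$ with $x'\in\R^{N-1}$. Since $\varphi$ has compact support, Poincar\'e's inequality in $x'$ gives
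\[
\int_\R\omega(t)\,\|\varphi(t,\cdot)\|^2_{L^2(\R^{N-1})}\,dt\le C_\varphi\int_{\R^N}\omega\,|\nabla_{x'}\varphi|^2<\infty .
\]
The map $t\mapsto\varphi(t,\cdot)$ is continuous into $L^2(\R^{N-1})$. Hence $\varphi(t_j,\cdot)=0$ for every $j$.

\emph{Step 3: each slab is stable.} For a.e.\ $x'$, the function $\psi=\varphi(\cdot,x')$ is absolutely continuous, vanishes at every $t_j$, and satisfies $\int\omega\psi'^2<\infty$. By the Cauchy--Schwarz inequality, as $t\to t_j$,
\[
\psi(t)^2\le\int_{t_j}^t\omega^{-1}\int_{t_j}^t\omega\psi'^2=o\big(|t-t_j|^{\frac1{p-1}}\big)=o(|v'(t)|).
\]
Between consecutive zeros $t_j<t_{j+1}$, the function $v$ is monotone and $C^2$, $f(v)$ is absolutely continuous, and $(p-1)\omega v''=-f(v)$. Thus
\[
\Big(\frac{f(v)\psi^2}{v'}\Big)'=f'(v)\psi^2+\frac{2f(v)\psi\psi'}{v'}+\frac{f(v)^2\psi^2}{(p-1)\omega v'^2}\ \ge\ f'(v)\psi^2-(p-1)\omega\psi'^2 .
\]
Integrate over $(t_j,t_{j+1})$. The boundary terms vanish, so $\int f'(v)\psi^2\le(p-1)\int\omega\psi'^2$ on that interval. Now sum over $j$ and integrate in $x'$. Since $\M\nabla\varphi\cdot\nabla\varphi=\omega\big((p-1)(\partial_1\varphi)^2+|\nabla_{x'}\varphi|^2\big)$, we get $Q_u(\varphi)\ge0$.
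\end{proof}

\begin{remark}
Step 3 works for every $1<p<2$. Suppose one allowed only test functions with $|\nabla\varphi|\le C|\nabla u|$, as is done for the Dirichlet problem in \cite{CS}. These are constant, hence zero, on the critical hyperplanes. The periodic solution would then be stable for all $p<2$. So that narrower class cannot replace the one in Definition \ref{def_stable}.
\end{remark}

\subsection{Inner minimizers}

For inner minimizers the singular weight disappears from Lemma \ref{lem_stab}.

\begin{lemma}\label{lem_min}
Let $1<p<2$, and let $u$ be an inner $\delta$-minimizer in $\Omega$. Let $1\le b<b_0$, $h\in\mathcal H_b$, and $\eta\in C^1_c(\Omega)$ with $0\le\eta\le1$. Then
\[
\int|u|^{q-1}h(u)^2\eta^2\le C(b,\delta)\int h(u)^2|u|^{p-2}|\nabla\eta|^p .
\]
\end{lemma}

\begin{proof}
Call the integral on the right $E$, and let $I,D$ be as in Section \ref{sec_stab}. We localize in the variable $\log|u|$, in the manner of the IMS formula.

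Fix $\kappa\in(0,\frac12)$, and choose $\ell>0$ and $0\le\chi\in C_c^\infty(-\ell,\ell)$ with $\int\chi^2=1$ and $\int\chi'^2\le\kappa$. For $j\in\R$, put
\[
h_j(t)=h(t)\chi(\log|t|-j),\qquad c_j=e^{-j}h(e^j).
\]
On the support of $h_j$, the quotient $h(t)/t$ is comparable to $c_j$, with constants that depend only on $b$ and $\ell$. Hence $|h_j(t)/t|+|h_j'(t)|\le C_\kappa c_j$. Let $\varphi=\tau c_j^{-1}h_j(u)\eta$, where $\tau>0$ is small depending only on $p,q,b,\kappa,\delta$. Then $u-\varphi=\rho u$, with $1-\rho\in C_c^1(\Omega)$ and $1-\delta\le\rho\le1$.

Add the equation tested with $\varphi$ to the inequality $J(u-\varphi)-J(u)\ge0$, and apply Taylor's formula to the potential term. For small $\tau$ this gives
\[
(1-\kappa)\frac q2\int|u|^{q-1}\varphi^2\le\int P(\nabla u,\nabla\varphi),\qquad
P(\xi,z)=\frac{|\xi-z|^p-|\xi|^p}p+|\xi|^{p-2}\xi\cdot z .
\]
The function $P$ is convex in $z$. It satisfies $P(\xi,z)\le C|z|^p$, because $|\xi|^{p-2}\xi$ is H\"older continuous with exponent $p-1$. Also $P(\xi,\lambda\xi)\le(1+\kappa)\frac{p-1}2\lambda^2|\xi|^p$ for small $|\lambda|$. By convexity, for small $|\lambda|$,
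\[
P(\xi,\lambda\xi+z)\le(1-\kappa)P\Big(\xi,\frac{\lambda\xi}{1-\kappa}\Big)+\kappa P\Big(\xi,\frac z\kappa\Big)\le\frac{1+\kappa}{1-\kappa}\,\frac{p-1}2\,\lambda^2|\xi|^p+C_\kappa|z|^p .
\]
We use this with $\xi=\nabla u$, $\lambda=\tau c_j^{-1}h_j'(u)\eta$ and $z=\tau c_j^{-1}h_j(u)\nabla\eta$. Multiplying by $2c_j^2/\tau^2$, we find
\[
(1-\kappa)q\int|u|^{q-1}h_j(u)^2\eta^2\le\frac{1+\kappa}{1-\kappa}(p-1)\int h_j'(u)^2|\nabla u|^p\eta^2+C\int c_j^{2-p}|h_j(u)|^p|\nabla\eta|^p .
\]
Now integrate over $j\in\R$. For $t\ne0$,
\[
\int h_j^2\,dj=h^2,\qquad\int h_j'^2\,dj=h'^2+\frac{h^2}{t^2}\int\chi'^2\le(1+\kappa)h'^2,\qquad\int c_j^{2-p}|h_j|^p\,dj\le Ch^2|t|^{p-2}.
\]
Therefore
\[
(1-\kappa)qI\le\frac{(1+\kappa)^2}{1-\kappa}(p-1)D+CE .
\]
By Young's inequality, $h/t\le h'$ and $\eta^{p/(p-1)}\le\eta^2$, the last term of \eqref{eq_D} is at most $\kappa D+C_\kappa E$. We conclude as in Lemma \ref{lem_stab}.
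\end{proof}

\begin{proof}[Proof of nonexistence in Theorem \ref{thm_min}]
Let $q<q_c(N,p)$ with $q\ne p^*-1$, and let $u$ be an inner $\delta$-minimizer outside a compact subset of $B_{R_0}$. Take $b$ and $s$ as in \eqref{eq_b}, and note that $0<2b+p-2=s-p/\alpha<s$.

Let $v=u_{x,r}$, where $\overline{B_{4r}(x)}$ does not meet $B_{R_0}$. Lemma \ref{lem_min} and Young's inequality give
\[
\int_{B_1}|v|^s\le C\int_{B_2}|v|^{2b+p-2}\le\theta\int_{B_4}|v|^s+C_\theta .
\]
By Lemma \ref{lem_absorb}, $u=O(|x|^{-\alpha})$, and \eqref{eq_a} holds. If $q<p^*-1$, then $a<0$, and so $\nabla u\in L^p$.

If $q>p^*-1$, apply Lemma \ref{lem_min} with $\eta=\eta_L$ and with $h_\eps$ from \eqref{eq_heps}, now with $b_1=1$. This gives
\[
\int_{B_L\setminus B_{2R_0}}|u|^{q-1}h_\eps(u)^2\le C\int_{B_{2R_0}}|u|^p+C_\eps L^{N-\alpha s}.
\]
Hence $u\in L^{q+1}$. As $\alpha(q+1)<N$, Lemma \ref{lem_boot} gives $\nabla u\in L^p$. In both cases $u\equiv0$, by Lemma \ref{lem_finite}.
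\end{proof}

\section{Radial solutions and the proof of Theorems \ref{thm_class} and \ref{thm_min}}\label{sec_radial}

In this section $N>p>1$ is arbitrary. For a positive solution we put $\Lambda=|\nabla u|^p/u^{q+1}$.

\begin{lemma}\label{lem_crit}
Let $u>0$ be a solution in $\Omega$. Suppose that, for some $b>0$ and $k=(p-1)b$,
\begin{equation}\label{eq_crit}
k(b-1)\Lambda\le k-q\quad\text{in }\Omega .
\end{equation}
Then $u$ is stable in $\Omega$, and it is an inner $\delta$-minimizer in $\Omega$ for every $\delta\in(0,1)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be admissible. Evaluating the nonnegative form $\M$ at $\nabla\varphi-b\varphi\nabla u/u$ gives
\[
\M\nabla\varphi\cdot\nabla\varphi\ge2k\frac\varphi uV\cdot\nabla\varphi-kb\,\Lambda u^{q-1}\varphi^2 .
\]
Testing the equation with $\varphi^2/u$ gives $\int2\frac\varphi uV\cdot\nabla\varphi=\int(1+\Lambda)u^{q-1}\varphi^2$. Hence
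\[
Q_u(\varphi)\ge\int\big[k-q-k(b-1)\Lambda\big]u^{q-1}\varphi^2\ge0 .
\]

Next let $0<\rho\le1$ with $1-\rho\in C_c^1(\Omega)$, and put $w=\frac{\rho^{k+1}-1}{k+1}$. The convexity of $\frac1p|\xi|^p$ at $\xi=\rho^b\nabla u$ gives
\[
\frac1p|\nabla(\rho u)|^p\ge\Big(\rho^{k+1}-\frac{p-1}p\rho^{bp}\Big)|\nabla u|^p+uV\cdot\nabla w .
\]
Testing the equation with $uw$ gives $\int uV\cdot\nabla w=\int(1-\Lambda)u^{q+1}w$. Therefore $J(\rho u)-J(u)\ge\int u^{q+1}\Theta$, where
\[
\Theta=\Lambda\Big(\rho^{k+1}-\frac{p-1}p\rho^{bp}-\frac1p\Big)+(1-\Lambda)\frac{\rho^{k+1}-1}{k+1}-\frac{\rho^{q+1}-1}{q+1}.
\]
For fixed $\Lambda$, this function of $\rho$ vanishes at $\rho=1$. Since $1-\rho^c\le c\log\frac1\rho$ for every real $c$,
\[
\partial_\rho\Theta=\rho^k\big[k\Lambda(1-\rho^{b-1})+1-\rho^{q-k}\big]\le\rho^k\big[k(b-1)\Lambda-(k-q)\big]\log\frac1\rho\le0
\]
for $0<\rho\le1$. Thus $\Theta\ge0$.
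\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_radial}]
For $q=p^*-1$, the Aubin--Talenti solution $u=c\,(1+|x|^{\frac p{p-1}})^{-\frac{N-p}p}$ has $\Lambda=c'|x|^{\frac p{p-1}}$ with $c'>0$. So \eqref{eq_crit} holds with $b=\frac12$ outside a ball.

Now let $q\ge q_c(N,p)$. Take $b=b_0$ and $k=(p-1)b_0>q$. The equation defining $b_0$ gives $k(b_0-1)=(k-q)(2b_0-1)$, so \eqref{eq_crit} reads $(2b_0-1)\Lambda\le1$.

Let $u(r)$ be a radial solution with $u(0)=1$ and $u'(0)=0$, and let $[0,R)$ be its maximal interval of positivity. There $r^{N-1}|u'|^{p-1}=\int_0^r\tau^{N-1}u^q\,d\tau$ and $u'<0$ for $r>0$. Put
\[
X=\frac{r|u'|}u,\qquad Y=\frac{ru^q}{|u'|^{p-1}},\qquad Y_*=N-\alpha q,\qquad A=\alpha-X,\qquad B=Y-Y_* .
\]
Then $\Lambda=X/Y$, and $Y_*\ge(2b_0-1)\alpha$ by Lemma \ref{lem_qc}. With a dot denoting $r\frac d{dr}$, the equation becomes
\[
\dot A=X\Big(A-\frac B{p-1}\Big),\qquad\dot B=Y(qA-B).
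\]
As $r\to0$ we have $(X,Y)\to(0,N)$, that is, $(A,B)\to(\alpha,q\alpha)$. So the orbit starts in the sector $0<B<kA$.

It cannot leave this sector. The vertex is an equilibrium of a smooth system. On the side $B=0<A$ we have $\dot B>0$. On the side $B=kA>0$ we have $X<\alpha$ and $Y>Y_*$, so
\[
\dot B-k\dot A=(k-q)A\big[(2b_0-1)X-Y\big]<0 .
\]
Thus $X<\alpha$ and $Y>Y_*$ on $(0,R)$. The first inequality says that $r^\alpha u$ is increasing, so $R=\infty$. Together they give $(2b_0-1)\Lambda<1$, and Lemma \ref{lem_crit} applies in $\R^N$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_class} and \ref{thm_min}]
All the existence statements follow from Theorem \ref{thm_counter} and Proposition \ref{prop_radial}. Nonexistence in Theorem \ref{thm_min} was proved in Section \ref{sec_small}. For $\frac32<p<2$, nonexistence in Theorem \ref{thm_class}(i) is Theorem \ref{thm_main}, and in (ii) it follows from Theorem \ref{thm_univ} by letting $R\to\infty$. For $p\ge2$ these two assertions are the known results (B) and (A).
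\end{proof}

\begin{thebibliography}{99}

\bibitem{CCS} X. Cabr\'e, A. Capella and M. Sanch\'on, \emph{Regularity of radial minimizers of reaction equations involving the $p$-Laplacian}, Calc. Var. Partial Differential Equations 34 (2009), 475--494.

\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton and J. Serra, \emph{Stable solutions to semilinear elliptic equations are smooth up to dimension 9}, Acta Math. 224 (2020), 187--252.

\bibitem{CMS} X. Cabr\'e, P. Miraglio and M. Sanch\'on, \emph{Optimal regularity of stable solutions to nonlinear equations involving the $p$-Laplacian}, Adv. Calc. Var. 15 (2022), 749--785.

\bibitem{CS} X. Cabr\'e and M. Sanch\'on, \emph{Semi-stable and extremal solutions of reaction equations involving the $p$-Laplacian}, Commun. Pure Appl. Anal. 6 (2007), 43--67.

\bibitem{DFSV} L. Damascelli, A. Farina, B. Sciunzi and E. Valdinoci, \emph{Liouville results for $m$-Laplace equations of Lane--Emden--Fowler type}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1099--1119.

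\bibitem{DS} L. Damascelli and B. Sciunzi, \emph{Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations}, J. Differential Equations 206 (2004), 483--515.

\bibitem{DiB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{Farina} A. Farina, \emph{On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$}, J. Math. Pures Appl. 87 (2007), 537--561.

\bibitem{HL} N. V. Huynh and P. Le, \emph{Solutions stable outside a compact set for anisotropic quasilinear equations with negative exponent or exponential nonlinearity}, arXiv:2610.06326.

\bibitem{JL} D. D. Joseph and T. S. Lundgren, \emph{Quasilinear Dirichlet problems driven by positive sources}, Arch. Rational Mech. Anal. 49 (1973), 241--269.

\bibitem{Le} P. Le, \emph{Sharp Liouville thresholds and endpoint rigidity for finite Morse index solutions of the $p$-Laplace Lane--Emden equation}, arXiv:2610.02751.

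\bibitem{Le2} P. Le, \emph{An improved strong comparison principle for singular $p$-Laplace equations, with applications}, arXiv:2609.07877.

\bibitem{Lou} H. Lou, \emph{On singular sets of local solutions to $p$-Laplace equations}, Chin. Ann. Math. Ser. B 29 (2008), 521--530.

\bibitem{Miy} Y. Miyamoto, \emph{Intersection properties of radial solutions and global bifurcation diagrams for supercritical quasilinear elliptic equations}, NoDEA Nonlinear Differential Equations Appl. 23 (2016), Art.~16.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007), 555--579.

\bibitem{Simon} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\bibitem{Tolksdorf} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

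\end{thebibliography}

\end{document}
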